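# Asymmetric Dark Matter Nuggets Without a Bottleneck

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fermionic asymmetric dark matter coupled to a light scalar forms two-body bound states efficiently only if the scalar is lighter than the binding energy. Whether later steps of the synthesis are blocked, as they are in ordinary nucleosynthesis, has remained undecided. We address this with bounds on the exact non-relativistic many-body Hamiltonian. For $\alpha_\chi\le0.3$, whenever the first step is open, the three- and four-body states are stable and every two-body reaction that forms them can emit an on-shell mediator. So can the fusion of two equal nuggets of any size in the non-relativistic regime. For arbitrary partners we derive a lower bound on the energy release whose constant is optimal at large particle number.

## I. INTRODUCTION

If the abundance of dark matter (DM) is set by a particle–antiparticle asymmetry [1], an attractive force can assemble it into large stable composites, called nuggets. A minimal example, with a Dirac fermion $\chi$ and a real scalar $\phi$, was studied by Wise and Zhang [2]. They found that $\chi\chi$ bound states form in the early universe when the coupling is large enough and $m_\phi$ is below the two-body binding energy $BE_0$. A Fermi gas model gave them a binding energy proportional to $N^{7/3}$. On this basis they suggested that no further thresholds obstruct the growth of non-relativistic nuggets.

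Later work treated large nuggets in mean-field theory [3,4] and followed their synthesis [5–7]; see [8] for a review. Mean-field theory cannot exclude a bottleneck, since it misses gaps like those at mass numbers 5 and 8 in nuclei. Gresham, Lou and Zurek [6] identified $N=3,4$ as the analogous candidates, left their stability open, and analyzed both possibilities. At their benchmark point the nuggets have $N\sim10^{12}$ without a bottleneck. With one, most of the DM stays in small states and a minority reaches $N\sim10^{20}$.

In this paper we show that this bottleneck is absent, and that no larger non-relativistic nugget can take over the role of $^4$He. We use neither a mean-field approximation nor a numerical solution.

The closest rigorous results concern gravitating fermions. At finite $N$ there are bounds on the total energy [9,10], but the upper and lower bounds differ by a factor that approaches three, which is too much to compare $2N$ particles with two groups of $N$. The leading large-$N$ energy is also known [11], but it does not control the much smaller energy released in adding one particle. We therefore build trial states from the unknown exact ground state, using reflection positivity in spin [12] and in space [13].

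## II. BINDING ENERGIES IN THE MINIMAL FERMIONIC MODEL

We consider

$$\mathcal L=\bar\chi(i\gamma\cdot\partial-m_\chi)\chi-g_\chi\bar\chi\chi\phi+\tfrac12(\partial\phi)^2-\tfrac12m_\phi^2\phi^2 ,\tag{1}$$

with $\alpha_\chi=g_\chi^2/4\pi$. Measuring lengths in units of $1/(\alpha_\chi m_\chi)$ and energies in units of $\alpha_\chi^2m_\chi$, the non-relativistic Hamiltonian for $N$ spin-½ fermions is

$$H_N=\sum_i\frac{p_i^2}{2}-\sum_{i<j}v(r_{ij}),\qquad v(r)=\frac{e^{-\mu r}}r,\qquad \mu=\frac{m_\phi}{\alpha_\chi m_\chi}.\tag{2}$$

Let $-B_N$ be the bottom of its spectrum, with $B_0=B_1=0$. The energy released in fusion is

$$Q(N,M)=B_{N+M}-B_N-B_M\ge0 .\tag{3}$$

We call $N$ stable if $Q(a,N-a)>0$ for all $0<a<N$. By the HVZ theorem [14] it then has a normalizable internal ground state.

We shall prove three statements.

- For $\mu\le1/16$,
$$Q(2,1),\ Q(3,1),\ Q(2,2)>B_2 .\tag{4}$$

- For all $N\ge3$ if $\mu\le0.04$, and for $3\le N\le12$ if $\mu\le0.06$,
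$$Q(N,N)>\tfrac14\ge B_2 .\tag{5}$$

- As $N+M\to\infty$, uniformly in $N,M\ge1$ and $\mu\le1$,
$$Q(N,M)\ge\big(C_0-o(1)\big)\left[(N+M)^{7/3}-N^{7/3}-M^{7/3}\right],\tag{6}$$
where $C_0\simeq0.095$ is the Lane–Emden constant. It cannot be increased.

Two tools are used repeatedly. First, if $\Psi$ is a translation-invariant ground state and $F$ is a real symmetric Lipschitz function that localizes the center of mass, integration by parts gives

$$\langle F\Psi|H_N+B_N|F\Psi\rangle=\tfrac12\int|\nabla F|^2|\Psi|^2 .\tag{7}$$

The second is the reflection argument of [12], with its remainder kept. Let $\Phi(X,Y)$ be a normalized state of energy $E$, describing a group $X$ of $a$ particles and a group $Y$ of $b$ particles. Suppose the groups attract through a kernel $K(x,y)=\int d\nu\,u_\nu(x)u_\nu(y)$ with real $u_\nu$. From the Schmidt decomposition $\Phi=\sum s_nf_n(X)g_n(Y)$, form the doubled states

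$$\Phi_X=\sum s_nf_n(X)\bar f_n(X'),\qquad \Phi_Y=\sum s_n\bar g_n(Y')g_n(Y).$$

Each group has the same internal energy as in $\Phi$. Let $U_{mn}$ and $U'_{mn}$ be the matrices of $\sum_iu_\nu(x_i)$ in the bases $f_n$ and $g_n$. The attractions $I,I_X,I_Y$ between the groups in the three states obey

$$I_X+I_Y-2I=\int d\nu\sum_{mn}s_ms_n|U_{mn}-\bar U'_{mn}|^2\ge\int d\nu\Big[\sum_ns_n^2(U_{nn}-U'_{nn})\Big]^2 .$$

The last expression is $K[\rho_X-\rho_Y]$, where $\rho_{X,Y}$ are the densities and $K[\rho]=\iint\rho K\rho$. Hence

$$B_{2a}+B_{2b}\ge-2E+K[\rho_X-\rho_Y].\tag{8}$$

We need two cases. In both, the doubled groups can be told apart, so antisymmetrizing between them does not change the energy.

- *Spin.* $X$ and $Y$ are the spin-up and spin-down particles, each copy has the opposite spin, and $K=v$.
- *Space.* $X$ and $Y$ lie on opposite sides of a plane on which $\Phi$ vanishes, and each copy is a mirror image. With $\zeta$ the distance from the plane and $\omega=\sqrt{k^2+\mu^2}$, the kernel is $K=\int\frac{d^2k}{2\pi\omega}e^{ik\cdot(x_\perp-y_\perp)-\omega(\zeta_x+\zeta_y)}$.

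Both kernels are increasing limits of bounded kernels of the required form, so their singularities cause no difficulty.

### A. Few-body Bound States

For two particles write $v=1/r-\mu+W$, where $0\le W\le\min(\mu,\mu^2r/2)$. Let $\mathcal P$ project on the Coulomb ground state, which has $\langle r\rangle=3$ and lies $3/16$ below the next level. Since $W\le\frac32\mathcal PW\mathcal P+3\mu(1-\mathcal P)$, for $\mu\le1/16$ we have

$$\tfrac14-\mu\le B_2\le\tfrac14-\mu+\tfrac94\mu^2 .\tag{9}$$

For three particles with spins $\uparrow\uparrow\downarrow$ we multiply a familiar bosonic trial function by a $p$-wave factor,

$$\psi=(z_1-z_2)\,e^{-\lambda(r_{12}+r_{13}+r_{23})}.$$

Because $z_1-z_2$ is harmonic, the kinetic energy is $\lambda^2\langle3+\sum\cos\theta_i\rangle$, where $\theta_i$ are the angles of the triangle.

Put $r_{ij}=u_i+u_j$, and let $e_1,e_2,e_3$ be the elementary symmetric polynomials in the $u_i>0$. After averaging over rotations and permutations, the probability density is proportional to $(e_1^2-e_2)(e_1e_2-e_3)e^{-4\lambda e_1}$. Also

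$$\sum\frac1{r_{ij}}=\frac{e_1^2+e_2}{e_1e_2-e_3},\qquad\sum\cos\theta_i=1+\frac{4e_3}{e_1e_2-e_3}.$$

With weight $(e_1^2-e_2)e^{-e_1}$, the integrals of $e_1e_2-e_3$, $e_1^2+e_2$ and $4e_3$ are 432, 336 and 120. The Coulomb energy is therefore $\frac{77}{18}\lambda^2-\frac{28}9\lambda$, which equals $-56/99$ at $\lambda=4/11$.

At this $\lambda$, the variable $e_1$ has a gamma distribution of shape 8 and scale $11/16$. Thus $\langle\sum r_{ij}\rangle=11$ and $\langle\sum r_{ij}^2\rangle\le2\langle e_1^2\rangle<68.1$. Using $v\ge1/r-\mu+\mu^2r/2-\mu^3r^2/6$,

$$B_3\ge\tfrac{56}{99}-3\mu+\tfrac{11}2\mu^2-11.4\mu^3 .\tag{10}$$

For $\mu\le1/16$ this gives

$$Q(2,1)-B_2\ge\tfrac{13}{198}-\mu+\mu^2(1-11.4\mu)>0 .\tag{11}$$

Every three-body multiplet has a member with spins $\uparrow\uparrow\downarrow$, so the spin version of Eq. (8) yields $B_4+B_2\ge2B_3$. Therefore

$$Q(3,1)\ge Q(2,1),\qquad Q(2,2)\ge2Q(2,1)-B_2 ,\tag{12}$$

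which proves Eq. (4).

### B. Dark Matter Nuggets

We prove Eq. (5) first for $N\le12$, by comparing total energies, and then for larger $N$, by reflection. Equation (6) is derived in Appendix B.

#### 1. Direct Comparison

Let $P=N(N-1)/2$ and $n=N^{1/3}$. For the Coulomb potential, and hence for every $\mu$, we have $B_N\le\beta P$ with either of

$$\beta=\frac{N(7N+2)}{128(N-1)},\qquad\beta=0.5724\,n-0.248 .\tag{13}$$

Both expressions increase with $N\ge2$.

The first is a Hall–Post bound [10]. The internal Hamiltonian is $\sum_{i<j}[(p_i-p_j)^2/2N-1/r_{ij}]$. A singlet pair contributes at least $-N/8$, and a triplet pair, having odd parity, at least $-N/32$. The number of singlet pairs is $\sum(\frac14-\mathbf S_i\cdot\mathbf S_j)\le N(N+2)/8$.

The second follows from Lévy-Leblond's decomposition [9], $H=\sum_i\sum_{j\ne i}[p_j^2/2(N-1)-1/2r_{ij}]$. It allows $\beta=\frac14\sum k^{-2}$, summed over the principal quantum numbers of the lowest $N-1$ hydrogen states. When shell $k$ closes, the sum is $2x-1$, where $x=k+\frac12$ and $3N/2=x^3-x/4+3/2\ge(x-0.004)^3$. Concavity of $N^{1/3}$ extends the bound to open shells.

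In the other direction, oscillator shell-model states give (Appendix A)

$$B_A\ge\ell_A-\tfrac12\mu A(A-1),\qquad\ell_A=\frac{AT}{4T-3}\left(0.3286\frac{A^2}T-0.47\right)^2 ,\tag{14}$$

for $A\ge6$. Here $T$ is the sum of the $A$ lowest numbers $(2k+3)/4$, $k\ge0$, taken with multiplicities $(k+1)(k+2)$. For $N\ge13$,

$$\ell_{2N}\ge N^2\,(0.465\,n-0.69/n+0.255/N).\tag{15}$$

Equations (13) and (14) give $Q(N,N)\ge\ell_{2N}-\mu N(2N-1)-N^2(7N+2)/128$. For $\mu\le0.06$ the values, rounded down, are:

| $N$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|---|---|---|---|
| $T$ | 6.5 | 9 | 12.5 | 16 | 19.5 | 23 | 26.5 | 30 | 34.5 | 39 |
| $\ell_{2N}$ | 3.09 | 7.60 | 12.39 | 19.47 | 29.21 | 42.00 | 58.28 | 78.45 | 96.35 | 117.53 |
| $Q(N,N)>$ | 0.5 | 2.1 | 2.4 | 3.1 | 4.2 | 5.8 | 7.9 | 10.8 | 7.8 | 4.2 |

#### 2. Reflection Approach

Now let $N\ge13$ and $\mu\le0.04$, and proceed by induction. If $N$ is unstable, then $B_N=B_a+B_b$ for some split, and $Q(N,N)\ge Q(a,a)+Q(b,b)\ge2B_2>\frac14$.

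So let $\Psi$ be a ground state, and suppose that $Q(N,N)\le\frac14$. Then $B_N$ is close to its upper bound. We show that this makes the nugget compact, and that a compact nugget binds strongly to its mirror image, which is a contradiction.

*The nugget is compact.* Slice space into slabs of thickness $L=5$ with random orientation and offset, in the spirit of [15]. We smooth the edges by assigning each particle to the slab that contains $z_i+\xi_i$. The $\xi_i$ are independent, with density $(\pi/2w)\cos(\pi\xi/w)$ on $|\xi|<w/2$. The square roots of the assignment probabilities form a partition of unity, whose mean localization energy is $N\pi^2/(8wL)$.

The probability $s(r)$ that a pair is separated satisfies

$$s_0(r)\le s(r)\le\frac r{2L}+\frac w{4L},\qquad s_0(r)=\begin{cases}r/2L,&r\le L,\\1-L/2r,&r\ge L.\end{cases}\tag{16}$$

The upper bound uses $\langle|\xi_i-\xi_j|\rangle=w/4$. For the lower bound, the probability of staying together is an even unimodal function of $\xi_i-\xi_j$, being a tent function convolved with a uniform distribution. Its maximum is $1-s_0$.

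Applying the Coulomb bound (13) within each slab gives

$$\frac{B_N}P\le\frac{\pi^2}{4wL(N-1)}+\Big\langle\beta(1-s)+\frac sr-\Big(\frac1r-v\Big)\Big\rangle ,\tag{17}$$

where the average is over pairs. We have $1/r-v\ge\mu/(1+\mu r)\ge\mu(1-s_0)$. The virial theorem gives $\langle v\rangle=2B_N/P+\mu\langle e^{-\mu r}\rangle$, so that $\langle1/r\rangle\le2(B_N/P+\mu)$.

Define $\Delta=(1-1/N)\langle s_0\rangle$ and $\tilde b=(1-1/N)(B_N/P+\mu)$. Equation (17) becomes

$$(\beta-\mu)\Delta\le(1-1/N)(\beta+0.1)-(1-w/10)\,\tilde b+\pi^2/(20wN).$$

Our assumption $Q(N,N)\le\frac14$, with Eqs. (14) and (15), implies $\tilde b\ge0.465n-0.69/n-0.04+0.23/N$. Choosing $w=3.25/n^2$,

$$(\beta-0.04)\Delta\le(1-1/N)\beta+0.14-0.465n+0.993/n-0.33/N .\tag{18}$$

It follows that

$$\Delta<0.388-21.5/N^2 .\tag{19}$$

To see this, consider two ranges.

- For $13\le N\le24$, use the first $\beta$, which exceeds $(7N+9)/128$. The right side of Eq. (18) is convex in $N$, with endpoint values below 0.171 and 0.458. The function $(0.388-21.5/N^2)[(7N+9)/128-0.04]$ is concave, with endpoint values above 0.193 and 0.470.
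- For $N\ge25$, use the second $\beta$. The right side is at most $0.1074n+0.165$, which is less than $0.353(0.5724n-0.288)$.

*The mirror image.* Normalize $\Psi$ at fixed $x_1$. We pin the nugget near the origin and exclude particles from the plane $z=t=10$, by multiplying $\Psi$ with $F=F_pF_w$:

$$F_p^2=\frac1N\sum_ih(x_i)^2,\qquad F_w=\prod_i\eta(z_i-t).\tag{20}$$

Here $h$ is the normalized Dirichlet ground state of the ball of radius 4. The function $\eta(u)$ is $\sin(\pi|u|/2d)$ for $|u|<d=12/N$ and 1 otherwise.

From now on brackets refer to the probability measure $F_p^2|\Psi|^2$. Let $k(u)=d^{-1}\cos^2(\pi u/2d)$ on $|u|<d$, which is a probability density, and let $\sigma=\langle k(z_1-t)\rangle$. The gradients $\nabla_iF_p$ and $\nabla_iF_w$ have disjoint supports, so

$$1-\langle F_w^2\rangle\le12\sigma,\qquad\int|\nabla F|^2|\Psi|^2\le\frac{\pi^2}{16}+\frac{\pi^2N^2\sigma}{48}.$$

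Decompose $F\Psi$ according to the numbers $a,b$ of particles on the two sides of the plane. To each piece apply the spatial version of Eq. (8), together with $B_{2N}\ge B_{2a}+B_{2b}$. We bound the remainder by expanding $K[\rho_X-\rho_Y-\frac N2\delta_0]\ge0$, where $\delta_0$ is a point mass at the origin. The remainder is then at least $N^2v(2t)$ times the mean of $N^{-1}\sum_if(x_i)-\frac14$, with

$$f(x)=\begin{cases}\min\{1,\ v(|x-2t\hat z|)/v(2t)\},&z<t,\\-v(|x|)/v(2t),&z>t.\end{cases}$$

Summing the pieces, and using Eq. (7) and $f\le1$,

$$\langle F_w^2\rangle\,Q(N,N)\ge N^2v(20)\left[\langle f(x_1)\rangle-\tfrac14-9\sigma\right]-\frac{\pi^2N^2\sigma}{48}-\frac{\pi^2}{16}.\tag{21}$$

This holds for every rotation of $\Psi$, and we average over rotations. Then $x_1$ is distributed as $\mathbf r+\boldsymbol\xi$. Here $\mathbf r$ is the isotropic separation of a random ordered pair, with $i=j$ allowed, so that $\langle s_0(r)\rangle=\Delta$. The vector $\boldsymbol\xi$ is independent and has density $h^2$.

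Let $\bar f$ be the average of $f$ over the sphere $|x|=yt$, and put $m=\mu t\le0.4$. Direct integration gives

$$\bar f=\begin{cases}\dfrac12-\dfrac y8+\dfrac{1-e^{-my}}{2my},&y\le1,\\[2mm]\dfrac1{2y}-\dfrac y8+\dfrac{1-e^{-my}}{2my}-\dfrac{y-1}{y^2}e^{m(2-y)},&1\le y\le2,\end{cases}$$

and $\bar f\ge e^{m(2-y)}(1-my)/y^2$ for $y\ge2$. The last expression is nonnegative for $y\le2.5$ and always exceeds $-0.02$. For $y\le2$ we use $(1-e^{-my})/2my\ge\frac12-0.1y$ and $1/2y\ge\frac23-\frac29y$. We also use $(y-1)y^{-2}e^{0.4(2-y)}<0.276$, the maximum being at $y\simeq1.61$. Altogether,

$$1-\bar f\le0.225\,y\quad(y\le1),\qquad1-\bar f\le\min(0.11+0.45y,\ 1.02)\quad(\text{all }y).\tag{22}$$

Next, $\sigma\le\langle\Pi(r)/2r\rangle$, where $\Pi(r)$ is the probability that $\xi_z+\xi'>10-r$ and $\xi'$ is independent with density $k$. We claim that at each fixed $r$

$$\langle1-\bar f\rangle_{\boldsymbol\xi}+9.1\,\Pi(r)/r\le0.05+1.8\,s_0(r).\tag{23}$$

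Note that $\langle\xi^2\rangle=16(\frac13-\frac1{2\pi^2})<4.53$, and that the density of $\xi_z$ is at most $\frac12\langle1/|\boldsymbol\xi|\rangle\le\frac12\|\nabla h\|<0.4$.

For $r\le5$ we have $\Pi=0$ and $y<1$, so the left side of Eq. (23) is at most $0.0225(r+2.13)$, which suffices. For $r\ge5$ we need

$$G(r)\equiv\min\big(0.11+0.045\sqrt{r^2+4.53},\ 1.02\big)+\frac{4.5+9.1\,\Pi}r\le1.85 .$$

| $r$ | $[5,7]$ | $[7,10]$ | $[10,11.25]$ | $[11.25,20]$ | $\ge20$ |
|---|---|---|---|---|---|
| $\Pi\le$ | $0.14$ | $\frac12$ | $\frac12+0.4(r-10)$ | 1 | 1 |
| $G\le$ | 1.60 | 1.74 | 1.84 | 1.84 | 1.70 |

The first bound on $\Pi$ is Chebyshev's inequality for a symmetric variable of variance below 2.51. On each interval the bound on $G$ is convex or monotonic, so only the endpoints need checking.

Equations (19) and (23) give $\langle f\rangle-\frac14-18.2\sigma\ge0.7-1.8\Delta>38.7/N^2$. Since $v(20)>0.022466$ and $\pi^2/48<9.2\times0.022466$, Eq. (21) yields

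$$Q(N,N)>38.7\times0.022466-\pi^2/16>0.252 .$$

This contradicts our assumption and proves Eq. (5).

## III. COSMOLOGY

Call the reaction of an $N$-body with an $M$-body ground state open if it can emit an on-shell $\phi$ at zero relative velocity, that is, if $\alpha_\chi^2m_\chi Q(N,M)>m_\phi$. The first step of synthesis is open when $m_\phi<BE_0$, or

$$\mu<\alpha_\chi B_2(\mu).\tag{24}$$

Since $B_2$ decreases with $\mu$, Eq. (9) turns this into a bound on $\mu$. There are two cases.

- **Case A: $\alpha_\chi\le0.187$.** Equation (24) forces $\mu<0.04$. The reactions $2+1$, $3+1$ and $N+N$ are then open for every $N$.

- **Case B: $0.187<\alpha_\chi\le0.3$.** Equation (24) forces $\mu<0.06$, and the same reactions are open for $N\le12$. This covers all products with $2N\le2\alpha_\chi^{-3/2}$. At that size the constant-density estimate of [2] already puts the Fermi momentum above $0.8\,m_\chi$, so the whole non-relativistic regime is included.

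For these reactions, the condition that starts the synthesis is the only kinematic condition. In particular the three- and four-body states are stable. This excludes, within Eq. (2), the bottleneck from unstable $N=3,4$ states considered in [6]. Their benchmark has $\alpha_\chi\sim0.3$ and $\mu\sim3\times10^{-3}$, far below the limit in Eq. (4).

Nor can the DM collect in a heavier species that is unable to fuse with itself. The lowest state of $2N$ particles consists of one or more stable nuggets. By Eq. (5), one of them has more binding energy per particle than the $N$-body state. Applying this to the most tightly bound member of any finite set of species shows that, in Case A, no such set is closed under open reactions.

For unequal partners, Eq. (6) shows that all but finitely many reactions are open whenever the first one is. For example, capturing a free $\chi$ releases at least $(\frac73C_0-o(1))N^{4/3}\alpha_\chi^2m_\chi$, whatever the shell structure. Appendix B also gives constants $c,\mu_1>0$ such that

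$$Q(N,M)\ge c\,NM(N+M)^{1/3}\qquad\text{for all }N,M\ge1\text{ and }\mu\le\mu_1 .\tag{25}$$

For a sufficiently light mediator, every $N$ is therefore stable and every fusion reaction is open.

## IV. CONCLUDING REMARKS

We have shown that the minimal Yukawa model has no kinematic bottleneck in its non-relativistic regime for $\alpha_\chi\le0.3$. If two free particles can bind by emitting a mediator, then so can any two equal nuggets, and so can any pair with at most four constituents in total.

Several questions remain. We have not computed the constants in Eq. (25). For $m_\phi$ close to $BE_0$, finitely many reactions between unequal nuggets are thus undecided, as is the stability of finitely many individual $N\ge5$. An open reaction need not be fast, so the final mass function still requires the rates. Finally, our bounds apply to Eq. (2). They do not include relativistic corrections, scalar self-interactions or an additional repulsive force.

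## APPENDIX A: SHELL-MODEL ENERGIES

Fill the lowest $A$ spin-orbitals of an oscillator of unit frequency. The kinetic energy is the number $T$ in Eq. (14), and $\langle x^2\rangle=2T/A$. A state with the minimum number of quanta has its center of mass in the ground state, so the internal kinetic energy is $T-\frac34$.

Write $D(\rho,\rho')=\frac12\iint\rho(x)\rho'(y)/|x-y|$. Let $\rho'$ be a uniform ball of total number $A$ and radius $R'=\sqrt{5\langle x^2\rangle/3}$. Its potential is everywhere at least $A(3R'^2-x^2)/2R'^3$. The direct energy therefore satisfies

$$D(\rho,\rho)\ge2D(\rho,\rho')-D(\rho',\rho')\ge\frac{3A^2}{5R'}>0.3286\,\frac{A^{5/2}}{\sqrt T}.$$

For the exchange energy, first let shells $0,\dots,k$ be filled (related closed-shell sums appear in [16]). Then $A_k=(k+1)(k+2)(k+3)/3$ and $T_k=\frac38(k+2)A_k$. Let $M_p$ be the Mehler kernel of $p^{\hat n}$, where $\hat n$ counts quanta. A Gaussian integral gives

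$$\iint\frac{M_p(x,y)M_q(x,y)}{|x-y|}=\sqrt{\frac2\pi}\,(1-pq)^{-5/2}(1-p)^{-1/2}(1-q)^{-1/2}.$$

With $c_\nu(j)$ the coefficient of $x^j$ in $(1-x)^{-\nu}$, the exchange energy is

$$X_k=\sqrt{2/\pi}\,\sum_{j=0}^kc_{5/2}(k-j)\,c_{3/2}(j)^2 .$$

The ratio $c_{3/2}(j)^2/(j+\frac34)$ decreases with $j$, so $c_{3/2}(j)^2\le1+4j/3$. This gives $X_k\le\sqrt{2/\pi}\,(1+8k/21)\,c_{7/2}(k)$. Using $c_{7/2}(k)=\frac4{15}(k+1)(k+\frac52)c_{3/2}(k+1)$,

$$\frac{X_k^2}{A_kT_k}\le0.2103\,\frac{(k+\frac74)(k+\frac52)^2(k+\frac{21}8)^2}{(k+2)^3(k+3)^2}<0.47^2 .$$

Indeed, the fraction is below 1.047 for $k=0,1$. For $k\ge2$ it is at most $(k+2.4)^5/[(k+2)^3(k+3)^2]$, which decreases from 1.031.

If a fraction $p$ of shell $k$ is filled at random, the mean exchange energy is at most $(1-p)X_{k-1}+pX_k$, because every exchange integral is nonnegative. By concavity, some determinant has $X\le0.47\sqrt{AT}$. Optimizing its scale and using $v\ge1/r-\mu$ proves Eq. (14).

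To obtain Eq. (15), let $y=(3A)^{1/3}$, $q=k+\frac32$ and $\bar T=(y^4+\frac56y^2)/8$. Within shell $k$ we have $24T=4qy^3-(q^2-\frac14)(q^2-\frac94)$, and so

$$24(\bar T-T)\ge(y^2-q^2)^2+\tfrac52(y^2-q^2)+\tfrac9{16}\ge-1 .$$

For $A\ge26$ it follows that $\ell_A\ge\frac A4(0.3286A^2/\bar T-0.471)^2$. Since $A^2/\bar T\ge\frac89(y^2-\frac56)$, we get $\ell_{2N}\ge\frac N2(0.9644n^2-0.715)^2$, which implies Eq. (15).

## APPENDIX B: ARBITRARY PARTNERS

Let $\mathcal E(\rho)=\gamma\int\rho^{5/3}-D(\rho,\rho)$, with $\gamma=\frac3{10}(3\pi^2)^{2/3}$. We use the following known results.

1. At unit mass, the minimizer of $\mathcal E$ is unique up to translations. It is the polytrope of radius $R\simeq4.51$ and energy $-C_0=-3/(7R)$. Minimizing sequences have subsequences that converge to it weakly in $L^{5/3}$ after translation [17]. At mass $N$ the minimum is $-C_0N^{7/3}$.
2. For $\mu=0$, $B_N/N^{7/3}\to C_0$ [11]. This extends to $\mu\le1$, since $0\le B_N(0)-B_N(\mu)\le\mu N^2/2$.
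3. The kinetic energy of $N$ fermions with density $\rho$ is at least a constant times $\int\rho^{5/3}$. It is also at least $\gamma\int(\rho*g^2)^{5/3}-\frac N2\|\nabla g\|^2$, for any normalized real radial $g$ [18].
4. The Thomas–Fermi no-binding theorem [18]: for any $\rho\ge0$, any $\gamma',Z>0$ and any points $y_1,\dots,y_J$,
$$\gamma'\!\int\!\rho^{5/3}-\sum_k\!\int\!\frac{Z\rho(x)}{|x-y_k|}+D(\rho,\rho)+\sum_{k<l}\frac{Z^2}{|y_k-y_l|}\ge-\frac{CJZ^{7/3}}{\gamma'}.$$

Here $C$ denotes constants. If $N$ has no ground state, $\Psi$ below stands for a sequence of approximate eigenfunctions, for which Eq. (7) holds with vanishing error.

*Size of the nugget.* We follow the splitting of Lieb and Yau [11]. Give $\Psi$ a very broad center-of-mass wave packet, and let $U=\langle1/r_{12}\rangle$. By Eq. (13) and scaling, the kinetic energy and $N^2U$ are $O(N^{7/3})$.

Condition on the positions $y$ and spins of $J=\lceil\sqrt N\rceil$ particles. The other $N'=N-J$ are in an antisymmetric state with density $\rho_y$. Average result 4 over $y$, with $Z=N'/J$ and $\gamma'=J^{-2/3}$, and use result 3. This gives

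$$\tfrac12N^2U\le\langle D(\rho_y,\rho_y)\rangle+O(N^2).$$

Take $g$ supported in a ball of radius $r_0=N^{-1/2}$. Replacing $\rho_y$ by $\rho_y*g^2$ lowers $D$ by at most $CNr_0^{1/5}\|\rho_y\|_{5/3}$, by Newton's theorem and Hölder's inequality. Result 3 then gives

$$-B_N\ge\langle\mathcal E(\rho_y*g^2)\rangle-CN^{23/10}\ge-C_0N^{7/3}-CN^{23/10}.\tag{26}$$

By result 2 and Markov's inequality, $\mathcal E(\rho_y*g^2)/N^{7/3}\to-C_0$ in probability. Result 1 and a second use of Markov's inequality give the following. For any $\epsilon,\delta>0$, with probability tending to one, some ball of radius $(R+\epsilon/2)/n$ contains at least $(1-\delta)N$ particles.

*Adding one particle.* Let $\vartheta(x)$ fall linearly from 1 at $|x|=(R+\epsilon)/n$ to 0 at $(R+2\epsilon)/n$. Let $F_p$ rise linearly from 0 to 1 as $N^{-1}\sum\vartheta(x_i)$ goes from $1-2\delta$ to $1-\delta$.

On the event just described, $F_p=1$ for a set of translations of volume at least $\epsilon^3/(CN)$. For $\delta<\frac14$, the translations with $F_p\ne0$ always have volume at most $C/N$. Since $|\nabla F_p|^2=O(N^{-1/3})$, the normalized cost of $F_p$ in Eq. (7) is $O(N^{-1/3})$.

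Choose a point $x_0$ uniformly in the shell $R+3\epsilon<n|x_0|<R+4\epsilon$, and let $d=\Lambda/n^2$ with $\Lambda$ fixed. Empty the ball of radius $d$ about $x_0$, by multiplying with $\prod_i\eta(x_i)$, where $\eta$ rises linearly from 0 to 1 between distances $d$ and $2d$ from $x_0$.

At most $2\delta N$ particles lie beyond $(R+2\epsilon)/n$. For large $N$, the mean number within $2d$ of $x_0$ is therefore at most $\nu=C\delta\Lambda^3/\epsilon$. The remaining particles produce a Coulomb potential at $x_0$ that never exceeds $N^{4/3}/\epsilon$. By Newton's theorem its mean is at least $(1-2\delta)N^{4/3}/(R+4\epsilon)$.

Place a new particle in the Dirichlet ground state of the empty ball. There are no exchange terms, and averaging over $x_0$ gives

$$\frac{B_{N+1}-B_N}{N^{4/3}}\ge\frac{1-2\delta}{R+4\epsilon}-\frac\nu\epsilon-\frac{\pi^2/2+\nu}{\Lambda^2}-o(1).$$

Taking $N\to\infty$, $\delta\to0$, $\Lambda\to\infty$ and $\epsilon\to0$ in that order,

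$$B_{N+1}-B_N\ge\left(\tfrac73C_0-o(1)\right)N^{4/3}.\tag{27}$$

*General fusion.* For $M\le N$, sum Eq. (27) from $N$ to $N+M-1$ and subtract $B_M\le C_0M^{7/3}+CM^{23/10}$. The errors are $o(MN^{4/3})$, while the bracket in Eq. (6) is at least $\frac43MN^{4/3}$. This proves Eq. (6). By result 2 it is asymptotically an equality for $M=N$, so $C_0$ is optimal.

Finally, at $\mu=0$ every $Q(N,M)$ is positive, by Zhislin's classical argument [14]. Inductively both ground states exist. By Eq. (7), confining them to adjacent balls of radius $\lambda$ costs $O(\lambda^{-2})$, while it gains at least $NM/4\lambda$. Equation (6) gives Eq. (25) for all but finitely many pairs, and continuity in $\mu$ gives it for the rest.
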